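\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{alg}[lem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\chk}{\mathrm{char}(K)}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\lcm}{\mathrm{lcm}}

\begin{document}
\title[Discrete two-generator subgroups of $\PGL$]{Discrete two-generator subgroups of $\PGL$ over arbitrary non-archimedean local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the discrete two-generator subgroups of $\PGL(K)$ for every non-archimedean local field $K$, with no restriction on torsion. This completes the classification of Conder and Schillewaert, which applies when $K=\mathbb{Q}_p$ or the group has no element whose order is the residue characteristic $p$. We list the isomorphism types and show that the list is exact for each characteristic and residue characteristic. We also give necessary and sufficient conditions for discreteness in terms of a generating pair, and deduce an algorithm.
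\end{abstract}
\maketitle

\section{Introduction}

It is a classical problem to decide when two M\"obius transformations generate a discrete group. For $\PSL(\mathbb{R})$ it is solved in \cite{G,KR,R}. Now let $K$ be a non-archimedean local field of residue characteristic $p$. Conder \cite{C} determined when two elements of $\mathrm{SL}_2(K)$ generate a discrete free group. Conder and Schillewaert \cite{CS} classified the discrete two-generator subgroups $G$ of $\PSL(K)$, provided that $K=\mathbb{Q}_p$ or $G$ has no element of order $p$. Du \cite{Du} has since obtained partial results for automorphism groups of locally finite trees.

In this paper we remove the restriction on $K$ and $G$, and work in $\PGL(K)$. We write $C_n$ for the cyclic group of order $n$, and $D_n$ for the dihedral group of order $2n$. In an amalgam, a cyclic edge group inside $D_l$ lies in $C_l$ whenever its order divides $l$. In $\F_q^d\rtimes C_l$, the group $C_l\le\F_q^\times$ acts by scalars.

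One further piece of notation is needed when $p=2$. Write $D_m=\gen{z,z'}$, where $z$ and $z'$ are involutions. For even $m$, put $w=(zz')^{m/2}$, $V=\gen{z,w}$ and $V'=\gen{z',w}$. We denote by $[L,m,L']$ the amalgam obtained by attaching $L$ to $D_m$ at $V$, and $L'$ at $V'$, according to the following rules (and the same rules for $V'$ and $z'$).
\begin{itemize}
\item A group $D_n$ with $n\equiv2\bmod4$ is amalgamated along $V$ so that $z$ is central in $D_n$. Attaching $D_2$ changes nothing.
\item If $4\mid m$, a group $S_4$ is amalgamated along the subgroup $D_4\ge V$ of $D_m$ so that $V$ is normal in $S_4$. The group $A_5*_{A_4}S_4$ is attached through its factor $S_4$.
\end{itemize}

\begin{thm}\label{A}
Let $K$ be a non-archimedean local field of residue characteristic $p$, and let $G$ be an infinite discrete two-generator subgroup of $\PGL(K)$. Then one of the following holds.
\begin{enumerate}[label=$(\alph*)$]
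\item Either $\chk=0$ or $G$ has no element of order $p$, and $G$ is one of these groups, where $n,m\ge2$:
\begin{itemize}
\item the free group of rank two, $C_n*C_m$, $C_n*\Z$, $C_n\times\Z$ or $\Z$;
\item the HNN extension $\gen{D_m,t\mid tzt^{-1}=z'}$, or $A_4*_{C_3}(C_3\times\Z)$;
\item $D_m*_{C_2}D_2$ with $m$ odd, $A_4*_{C_3}D_3$, $S_4*_{C_4}D_4$, $A_5*_{C_3}D_3$ or $A_5*_{C_5}D_5$.
\end{itemize}
\item $\chk=0$, $p\in\{3,5\}$, and $G$ is one of these groups, where $p\mid l$:
\begin{itemize}
\item $A_5*_{D_p}D_l$ or $A_5*_{D_p}D_l*_{C_l}D_l$;
\item if $p=3$, also $S_4*_{D_3}D_l$, or $A_4*_{C_3}N$ with $N\in\{C_l,D_l,C_l\times\Z\}$.
\end{itemize}
\item $\chk=0$, $p=2$, and $G$ is one of these groups, where $l$ and $m$ are even, $n\equiv n'\equiv2\bmod4$ and $4\mid k$:
\begin{itemize}
\item $D_j*_{C_2}N$ with $j\ge3$ odd and $N\in\{C_l,D_l,C_l\times\Z\}$;
\item $A_4*_{D_2}D_n$, $A_5*_{D_2}D_n$ or $A_5*_{A_4}A_5$;
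\item $[D_n,m,D_{n'}]$, $[S_4,k,D_n]$, $[S_4,k,S_4]$ or $[A_5*_{A_4}S_4,k,D_2]$;
\item the HNN extension of $[D_n,m,D_n]$ which conjugates the subgroup $C_n\ni z$ of the first factor to the subgroup $C_n\ni z'$ of the last;
\item $[S_4,k,D_2]*_{C_k}D_k$ or $[S_4,k,S_4]*_{C_k}D_k$, where $C_k=\gen{zz'}$.
\end{itemize}
\item $\chk=p$, and $G$ is one of these groups, where $q$ denotes a power of $p$:
\begin{itemize}
\item $C_p*\Z$, or $C_p*C_m$ with $m=p$ or $p\nmid m$;
\item $(\F_q\rtimes C_n)*_{C_n}D_n$, where $n\ge2$ is prime to $p$ and $q$ is minimal with $n\mid q-1$;
\item $\PGL(q)*_{C_{q+1}}D_{q+1}$ with $q\ge3$, or $\PSL(q)*_{C_{(q+1)/2}}D_{(q+1)/2}$ with $q\ge5$ odd;
\item $X*_{\F_q\rtimes C_l}(\F_q^2\rtimes C_l)$ with $q$ odd, where $(X,l)$ is $(\PGL(q),q-1)$ with $q\ne3$, or $(\PSL(q),(q-1)/2)$ with $q\ne9$;
\item if $p=2$, also $D_m*_{C_2}D_2$ with $m\ge3$ odd;
\item if $p=3$, also $A_4*_{C_3}D_3$, $A_5*_{C_5}D_5$ or $A_5*_{D_3}(\F_3^2\rtimes C_2)$.
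\end{itemize}
\end{enumerate}
Conversely, fix a prime $p$ and a characteristic, $0$ or $p$. Every infinite group which the list allows for these data is isomorphic to a discrete two-generator subgroup of $\PSL(F)$, for some local field $F$ of that characteristic and of residue characteristic $p$.
\end{thm}

\begin{remark}
We claim no novelty for case $(a)$, which corresponds to the groups studied in \cite{CS}. The 2022 version of \cite{CS} is stated under a different hypothesis, which admits every field of positive characteristic and every field with $p>5$. In that form its list has to be enlarged, by the HNN extensions in $(a)$ and by groups from $(d)$. For example, let $K=\F_p((\mu^{-1}))$ with $p$ odd. The maps $\xi\mapsto\xi+1$ and $\xi\mapsto-1/(\xi+\mu)$ generate an infinite subgroup of the discrete group $\PSL(\F_p[\mu])$, and this subgroup contains $C_p\times C_p$.
\end{remark}

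\begin{remark}
Discrete amalgams of finite subgroups of $\PGL(K)$ have been studied in connection with Mumford curves; see \cite{H,K1,VV} and, for positive characteristic, \cite{CKK,VP}. Many of the groups in $(b)$ and $(c)$ appear among Kato's $p$-adic triangle groups \cite{K2}. Our contribution is to determine exactly which groups arise from two generators, and from which pairs. We do not use the classifications in those papers.
\end{remark}

Theorem \ref{A} comes from a geometric criterion on the tree $T$ of closed discs in an algebraic closure $\overline K$; see Section \ref{sec:pgl}. Write $\PP=\PP(\overline K)$, and $H_x$ for the stabiliser of a point or set $x$ in a group $H$. A group is \emph{elementary} if it fixes a point of $T$ or preserves a set of one or two points of $\PP$. Such groups are dealt with in Lemma \ref{elem}.

Let $A$ have finite order $n>1$. We write $U(A)$ for the set of points of $T$ fixed by some non-trivial power of $A$. We put $A_0=A$ if $p\nmid n$, and $A_0=A^{n/p}$ otherwise. The pair $(A,B)$ is \emph{linked} if $U(A)$ meets $U(A')$, where either
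\begin{itemize}
\item $A'=BAB^{-1}$ (a pair of the \emph{first kind}); or
\item $A'=B$, $\chk=0$, and $A$ and $B$ have finite orders divisible by $p$ (the \emph{second kind}).
\end{itemize}
For a linked pair we put $E=\gen{A_0,A_0'}$.

\begin{thm}\label{B}
Let $G$ be a non-elementary two-generator subgroup of $\PGL(K)$. Nielsen moves transform any generating pair into a pair $(A,B)$ for which one of the following holds:
\begin{enumerate}[label=$(\arabic*)$]
\item $A$ is elliptic of infinite order;
\item $A$ and $B$ are hyperbolic, and their axes are disjoint or overlap in a segment shorter than both translation lengths;
\item $A$ and $B$ have finite order, and $U(A)\cap U(B)=\varnothing$;
\item $A$ has finite order, $U(A)\cap BU(A)=\varnothing$, and every $A^iB$ is hyperbolic;
\item $(A,B)$ is linked.
\end{enumerate}
The group $G$ is not discrete in case $(1)$, and is discrete in cases $(2)$--$(4)$. In case $(5)$ it is discrete if and only if $E$ is finite and the relevant condition below holds, where $n$ is the order of $A$.
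\begin{enumerate}[label=$(\roman*)$]
\item If $p\nmid n$ and $\chk=0$: the group $\gen{E_x,(BEB^{-1})_x}$ is finite for every $x\in T$.
\item If $p\nmid n$ and $\chk=p$: whenever $e\in E$ and $e'\in BEB^{-1}$ fix a common point on the axis of $A'$, one of them fixes that axis pointwise.
\item If $p\mid n$ and $\chk=p$: no further condition.
\item If $p\mid n$, $\chk=0$, and $E$ is not $D_m$ with $m$ even: $N$ is discrete and $\gen{E,N_o}$ is finite. Here $o$ is the fixed point of $E$, and $N=\gen{A,t,E_{U(A)}}$, where $g\in E$ sends $U(A)$ to $U(A')$, and $t=g^{-1}B$ for the first kind and $t=g^{-1}Bg$ for the second.
\item If $p\mid n$, $\chk=0$, and $E=D_m$ with $m$ even: the pair is of the second kind, or $wB^{-1}wB$ is hyperbolic or of finite order, where $w=(A_0A_0')^{m/2}$.
\end{enumerate}
\end{thm}

All of these conditions can be tested, which gives an algorithm for discreteness (Algorithm \ref{algo}).

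\smallskip
{\bf Outline of paper:} Section \ref{sec:trees} contains three combination lemmas. In Section \ref{sec:pgl} we describe the action of $\PGL(K)$ on $T$ and reduce the problem to linked pairs. These are analysed in Sections \ref{sec:tame}--\ref{sec:two}, and Theorems \ref{A} and \ref{B} are proved in Section \ref{sec:proofs}. The groups in the list are constructed in Section \ref{sec:ex}, and the algorithm is given in Section \ref{sec:alg}.

\section{Groups acting on trees}\label{sec:trees}

In this section $T$ is any $\mathbb{R}$-tree. A \emph{direction} at a point is a germ of non-degenerate segments starting there. The three lemmas below are forms of standard results, and we include their short proofs. The first is the immersion criterion of Bass \cite{Ba}; compare Kato's realisation theorem \cite{K3}.

\begin{lem}\label{domain}
Let $Y\subseteq T$ be a subtree made of finitely many edges. For each vertex $y$ of $Y$, let $H(y)$ be a group of isometries fixing $y$. Suppose that:
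\begin{enumerate}[label=$(\roman*)$]
\item for each edge $[y,y']$, the stabiliser in $H(y)$ of the direction towards $y'$ equals the stabiliser in $H(y')$ of the direction towards $y$;
\item the directions of different edges at a vertex $y$ lie in different $H(y)$-orbits.
\end{enumerate}
Then the group $\Gamma$ generated by the $H(y)$ is the fundamental group of this tree of groups, and $\Gamma_y=H(y)$.

Suppose also that $u\neq u'$ are endpoints of $Y$, and that $H(u)$ and $H(u')$ fix the directions $\delta$ and $\delta'$ of $Y$ there. Let $B$ be an isometry with $Bu=u'$, $BH(u)B^{-1}=H(u')$ and $B\delta\ne\delta'$. Then $\gen{\Gamma,B}$ is the corresponding HNN extension of $\Gamma$, and the stabiliser of each vertex $y$ is still $H(y)$.
\end{lem}
\begin{proof}
Form the graph of groups on $Y$, identifying $u$ with $u'$ in the second case. Its fundamental group acts on $T$ and on its Bass--Serre tree $S$, and the inclusion of $Y$ in $T$ extends to an equivariant map $f\colon S\to T$. The hypotheses say that $f$ sends distinct edges at a vertex to distinct directions. So $f$ sends reduced paths to geodesics and is injective. An element which fixes $y$ in $T$ therefore fixes $y$ in $S$, and lies in $H(y)$. In particular the action on $T$ is faithful.
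\end{proof}

We shall often prescribe $H(y)$ at every point of $Y$, and subdivide wherever it changes. Suppose that a finite group $E$ fixes $o\in Y$, and that $H(y)=E_y$ on a subtree containing $o$. Then $(i)$ holds along this subtree. Since $E_y$ fixes the direction towards $o$, condition $(ii)$ holds at each point $y\ne o$ of it where $Y$ does not branch. This part of the tree of groups collapses to the single vertex group $E$.

The second lemma is of Klein--Maskit type \cite[VII]{M}.

\begin{lem}\label{pingpong}
Let $N$ preserve a subtree $U$, and let $E$ fix a point $o\in U$. Suppose that $J=N_o$ lies in $E$, and that $eU\cap U=\{o\}$ for all $e\in E\setminus J$. Then $\gen{N,E}=N*_JE$, and the stabiliser of $o$ in this group is $E$.
\end{lem}
\begin{proof}
It suffices to show that $g=n_1e_1\cdots e_{k-1}n_k$ moves $o$ whenever $n_i\in N\setminus J$ and $e_i\in E\setminus J$. Put $g_i=n_1e_1\cdots n_ie_i$ and $g_0=1$. The non-degenerate segments $g_{i-1}[o,n_io]$ form a path from $o$ to $go$. The $i$-th segment lies in $g_{i-1}n_iU$ and the next lies in $g_{i-1}n_ie_iU$, so they share just one point. The path is therefore a geodesic.
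\end{proof}

The third lemma is a variant of results in \cite[\S2]{CS} and \cite{KW}.

\begin{lem}\label{free}
Let $A$ and $B$ be non-trivial and satisfy $(3)$ or $(4)$ of Theorem \ref{B}. Then $G=\gen{A,B}$ is isomorphic to $\gen A*\gen B$, and $G_x=\gen A$ for $x\in\Fix(A)$.
\end{lem}
\begin{proof}
Put $U=U(A)$. The group $\gen A$ permutes the components of $T\setminus U$ freely. It suffices to find a union $\Omega$ of components such that $A^i\Omega\cap\Omega=\varnothing$ for $A^i\ne1$, and $B^j(T\setminus\Omega)\subseteq\Omega$ for $B^j\ne1$. Indeed, every reduced word involving $B$ then sends $x$ outside $U$.

In case $(3)$, let $\Omega$ be the component containing $U(B)$. The set $T\setminus\Omega$ lies in one component of $T\setminus U(B)$, and $B^j$ moves it into another, which is contained in $\Omega$.

In case $(4)$, let $Z^\pm$ be the component containing $B^{\pm1}U$. Replacing $B$ by $A^iB$ replaces $Z^+$ by $A^iZ^+$ and leaves $Z^-$ unchanged. So we may assume that $Z^+$ and $Z^-$ are equal or lie in different $\gen A$-orbits. Put $\Omega=Z^+\cup Z^-$. The projection $I$ of $U$ to the axis of $B$ is shorter than the translation length of $B$, and every point projecting outside $I$ lies in $\Omega$. Hence $B^j(T\setminus\Omega)\subseteq\Omega$.
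\end{proof}

\section{Subgroups of $\PGL(K)$ and their action on the tree}\label{sec:pgl}

Let $v$ be the valuation on $\overline K$, with $v(p)=1$ if $\chk=0$. The points of $T$ are the discs
\[\Delta(a,r)=\{\xi\in\overline K: v(\xi-a)\ge r\},\qquad a\in\overline K,\ r\in\mathbb{R},\]
and the distance from $\Delta(a,r)$ to $\Delta(a,s)$ is $|r-s|$. This $\mathbb{R}$-tree contains a rescaled copy of the Bruhat--Tits tree \cite{S} of each finite extension of $K$. The group $\PGL(\overline K)$ acts on it by isometries, and the points of $\PP$ are ends of it. When $r$ is rational, the directions at $\Delta(a,r)$ form a projective line over $\overline\F_p$, on which the stabiliser acts by M\"obius transformations. We denote a transformation by its value at $\xi$.

Every finitely generated subgroup of $\PGL(\overline K)$ lies in $\PSL(F)$ for some finite extension $F$ of $K$, so we may conjugate freely in $\PGL(\overline K)$. Point stabilisers in $\PGL(F)$ are compact and open. Hence a subgroup is discrete if and only if one, or equivalently every, point stabiliser in it is finite. We also use Serre's lemma \cite[I.6.5]{S}: finitely many elliptic elements have a common fixed point if and only if their pairwise products are elliptic.

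The \emph{axis} of a non-trivial element with two fixed points in $\PP$ is the line joining them. The elements which preserve the line $\Lambda$ from $0$ to $\infty$ are of three types:
\begin{itemize}
\item the \emph{translations} $\lambda\xi$ with $v(\lambda)\ne0$, which are hyperbolic;
\item the \emph{rotations} $\lambda\xi$ with $v(\lambda)=0$, which fix exactly the points within distance $v(\lambda-1)$ of $\Lambda$;
\item the \emph{flips} $\lambda/\xi$, which fix exactly one point of $\Lambda$, called the \emph{centre}.
\end{itemize}
A discrete group preserving $\Lambda$ is thus $C_l$, $D_l$, $C_l\times\Z$ or $D_l*_{C_l}D_l$. The unipotent element $\xi+\mu$ fixes exactly the horoball $\{\Delta(a,r):r\le v(\mu)\}$.

For a root of unity $\zeta\ne1$ we have $v(\zeta-1)=0$, unless $\chk=0$ and $\zeta$ has order $p^j$, in which case $v(\zeta-1)=1/(p^{j-1}(p-1))$. So if $A$ has finite order $n>1$, then $U(A)=\Fix(A_0)$, and this set is:
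\begin{itemize}
\item the axis of $A$, if $p\nmid n$;
\item the closed $1/(p-1)$-neighbourhood of the axis, if $p\mid n$ and $\chk=0$;
\item a horoball, if $p\mid n$ and $\chk=p$. In this case $n=p$.
\end{itemize}

\begin{prop}[Klein, Dickson; see \cite{Be,Di,Fa}]\label{finite}
Let $H\le\PGL(\overline K)$ be finite. If $\chk$ does not divide $|H|$, then $H$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and all such groups of order not divisible by $\chk$ occur. If $\chk=p$ divides $|H|$, then $H$ fixes a point of $\PP$, or is conjugate to $\PSL(q)$ or $\PGL(q)$ with $q$ a power of $p$, or is $D_m$ with $m$ odd and $p=2$, or is $A_5$ with $p=3$.
\end{prop}

In characteristic $0$, the groups $S_4$ and $A_5$ are therefore maximal finite subgroups. The normaliser $S(V)$ of a Klein four-group $V$ is isomorphic to $S_4$, and is also the normaliser of its subgroup $S'(V)\cong A_4$. The normaliser of $D_m$ in the stabiliser of its axis is $D_{2m}$.

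\begin{lem}\label{segment}
A finite group $H$ which fixes a non-degenerate segment has a normal Sylow $p$-subgroup with cyclic quotient. If $\chk=0$, then $H$ is cyclic, or $D_{p^j}$, or $A_4$ with $p=2$.
\end{lem}
\begin{proof}
We may assume that $H$ fixes $[\Delta(0,0),\Delta(0,r)]$ with $r>0$. The reduction of $H$ then fixes $0\in\PP(\overline\F_p)$, and the derivative at $0$ gives a homomorphism $H\to\overline\F_p^\times$. For an element of the kernel, the ratio of the eigenvalues is a root of unity which reduces to $1$. So the kernel is a $p$-group. The last assertion follows from Proposition \ref{finite}.
\end{proof}

The next lemma is our main tool for elements of order $p$.

\begin{lem}\label{wild}
Let $R$ be a group of order $p$, let $U=\Fix(R)$, and let $X\ge R$ be a finite group which does not preserve $U$. If $\chk=0$ and $p=2$, assume that $X=D_m$ with $m$ odd. Then $X$ fixes a unique point $o$, and the following hold for every group $N\ge R$ which preserves $U$.
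\begin{enumerate}[label=$(\arabic*)$]
\item If $N_o=X_U$, then $\gen{N,X}=N*_{X_U}X$ and this group is discrete.
\item If $\chk=0$ and $N$ is discrete, then $N_o$ is $R$ or is dihedral of order $2p$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $o$ be a fixed point of $X$. Suppose that $e\in X$ and that $eU\cap U$ contains a non-degenerate segment. By Lemma \ref{segment}, $\gen{R,eRe^{-1}}$ is a $p$-group. If $\chk=0$, then the $p$-subgroups of $X$ are cyclic, so $eU=U$. If $\chk=p$, then the elliptic element $e$ fixes the point of $\PP$ fixed by $R$, and again $eU=U$.

Thus $eU\cap U=\{o\}$ for $e\in X\setminus X_U$. This shows that $o$ is unique, and $(1)$ follows from Lemma \ref{pingpong}. It also shows that $o$ is not an interior point of $U$. So if $\chk=0$, then $o$ is at distance $1/(p-1)$ from the axis of $R$. A rotation of finite order about this axis which fixes $o$ must then lie in $R$, which proves $(2)$.
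\end{proof}

\begin{lem}\label{elem}
An infinite discrete elementary two-generator group $G$ is $\Z$, $C_n\times\Z$ or $C_2*C_2$. In the second case $\chk\nmid n$.
\end{lem}
\begin{proof}
The group fixes no point of $T$, so it contains a hyperbolic element $h$. Suppose that $G$ fixes a point of $\PP$. It then has no non-trivial unipotent element, since the conjugates of such an element by powers of $h$ would accumulate at $1$. So $G$ is abelian, and consists of rotations and translations with the axis of $h$. Otherwise $G$ interchanges two points of $\PP$, and is generated by two flips.
\end{proof}

\begin{prop}\label{reduce}
Nielsen moves transform any generating pair of a non-elementary group into a pair satisfying one of $(1)$--$(5)$ of Theorem \ref{B}.
\end{prop}
\begin{proof}
By \cite[Algorithm 4.1 and Theorem 4.2]{C} (see also \cite[\S2]{CS}), finitely many Nielsen moves lead either to case $(2)$, in which the group is discrete and free of rank two, or to a pair in which $A$ is elliptic.

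Assume that none of $(1)$, $(4)$ and $(5)$ holds. Then $A$ has finite order, $U(A)\cap BU(A)=\varnothing$, and after replacing $B$ by some $A^iB$ we may assume that $B$ is elliptic. If $B$ has infinite order, or $U(B)\cap AU(B)\neq\varnothing$, then $(B,A)$ satisfies $(1)$ or $(5)$. Otherwise $\Fix(B)$ misses $U(A)$ and $\Fix(A)$ misses $U(B)$. If $(3)$ fails, it follows that $\Fix(A)\ne U(A)$ and $\Fix(B)\ne U(B)$. So $\chk=0$ and $p$ divides both orders, and the pair is linked of the second kind.
\end{proof}

For a linked pair, $E$ fixes a point, so it is finite if $G=\gen{A,B}$ is discrete. If $G$ is non-elementary, then $A_0$ and $A_0'$ have different fixed point sets in $\PP$. \emph{In Sections \ref{sec:tame}--\ref{sec:two} we assume that $(A,B)$ is linked, that $E$ is finite, and that these two fixed point sets are different.} We write $n$ for the order of $A$ and, unless $A$ is unipotent, $\Lambda$ and $\Lambda'$ for the axes of $A$ and $A'$.

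\section{Linked pairs of order prime to $p$}\label{sec:tame}

Suppose that $p\nmid n$, so that $A'=BAB^{-1}$ and $E=\gen{A,A'}$. Let $o$ be a fixed point of $E$. Let $C$ be the group of rotations about $\Lambda$ in $E$, and put
\[\sigma=\{x\in\Lambda:E_x\ne C\}.\]
This is a closed convex set containing $o$. Define $C'$ and $\sigma'$ in the same way using $\Lambda'$.

\begin{lem}\label{tamelist}
One of the following holds:
\begin{enumerate}[label=$(\arabic*)$]
\item $n=2$ and $E=D_m$ with $m\ge2$;
\item $(E,n)$ is $(A_4,3)$, $(S_4,4)$, $(A_5,3)$ or $(A_5,5)$;
\item $\chk=p$, $n\ge3$, and $E$ is $\PGL(q)$ with $q\ge3$ or $\PSL(q)$ with $q\ge5$ odd;
\item $\chk=p$ and $E=\F_q\rtimes C_n$, with $q$ minimal such that $n\mid q-1$. Here $\sigma=\Fix(E)$ is a ray.
\end{enumerate}
In $(1)$ and $(2)$, if $\chk=p$, we may assume that $p\nmid|E|$ or $(E,n,p)=(A_5,5,3)$. Unless $E=D_m$ with $m$ even, some $g\in E$ sends $\Lambda$ to $\Lambda'$. Finally, $\sigma=\sigma'=\{o\}$ except in the following situations:
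\begin{enumerate}
\item[$(\alpha)$] $\chk=0$, case $(1)$ holds and $p\mid m$;
\item[$(\beta)$] $\chk=0$, $p=2$ and $n=3$;
\item[$(\gamma)$] case $(4)$ holds, or case $(3)$ holds with $n\mid q-1$. In the latter case $\sigma=\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $E$ fixes a point of $\PP$. We may take $A=\zeta\xi$ and $A'=\zeta^{\pm1}\xi+\mu$ with $\mu\ne0$. Then $\chk=p$ and $E=\{\zeta^i\xi+a:a\in\F_p(\zeta)\mu\}$, which gives $(4)$. Otherwise the list follows from Proposition \ref{finite}, because two involutions generate a dihedral group and all elements of order at least $3$ in a dihedral group share an axis. In each listed group other than $D_m$ with $m$ even, the cyclic subgroups of order $n$ are conjugate.

Let $x\in\sigma\setminus\{o\}$. The group $E_x$ contains $A$, is not cyclic, and fixes $[o,x]$. If $\chk=0$, then Lemma \ref{segment} shows that $E_x$ is $D_{p^j}$ with $n=2$, or $A_4$ with $p=2$ and $n=3$. If $\chk=p$, then $A$ normalises a non-trivial $p$-subgroup of $E$. This happens exactly in situation $(\gamma)$. Such a subgroup fixes a ray in $\Lambda$, and in case $(3)$ there is one for each end of $\Lambda$. The same argument applies to $\sigma'$.
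\end{proof}

When $g$ exists, we put $t=g^{-1}B$. Then $t$ preserves $\Lambda$ and $G=\gen{E,t}$, and $B\sigma$ meets $\sigma'$ if and only if $t\sigma$ meets $\sigma$. If $E$ contains a flip $s$ of $\Lambda$, then by replacing $g$ with $gs$ we can choose whether or not $t$ is a flip. Such a flip exists in case $(3)$, and for $S_4$ and $A_5$.

\begin{prop}\label{apart}
If $B\sigma\cap\sigma'=\varnothing$, then $G$ is discrete. If $E=D_m$ with $m$ even, then $G$ is the HNN extension $\gen{E,B\mid BAB^{-1}=A'}$. Otherwise $G$ is $E*_CD_{|C|}$ or $E*_C(C\times\Z)$, and the second group occurs only if $\sigma$ is bounded and $E$ contains no flip of $\Lambda$.
\end{prop}
\begin{proof}
We first make an observation.
\begin{itemize}
\item[$(*)$] If two cyclic subgroups of $E$ of order $n$ fix a direction $\delta$, then they are conjugate by an element of $E$ fixing $\delta$.
\end{itemize}
Indeed, by Lemma \ref{segment} they are complements to the normal Sylow $p$-subgroup of the group they generate, and the Schur--Zassenhaus theorem applies.

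Let $E=D_m$ with $m$ even. Choose $u\in\Lambda$ strictly between $\sigma$ and $B^{-1}\sigma'$. Put $Y=[u,o]\cup[o,Bu]$ and $H(y)=E_y$. As $A$ and $A'$ are not conjugate in $E$, the two directions of $Y$ at $o$ lie in different $E$-orbits by $(*)$. We have $H(u)=\gen A$ and $H(Bu)=\gen{A'}$. Since $u$ lies between $o$ and $B^{-1}o$, the element $B$ sends the direction from $u$ to $o$ to a direction pointing away from $o$. So Lemma \ref{domain} gives the HNN extension.

In the other cases, arrange that $t$ is a flip if $E$ contains one. Since $t$ moves $\sigma$, it is not a rotation. If $t$ is a flip, then its centre $r$ is not in $\sigma$. Apply Lemma \ref{domain} to $Y=[o,r]$, with $H(r)=\gen{C,t}$ and $H(y)=E_y$ elsewhere. This gives $G=E*_CD_{|C|}$.

If $t$ is a translation, then $\sigma$ is bounded and lies in the interior of a segment $Y=[u,tu]$ of $\Lambda$. Put $H(y)=E_y$. Suppose that $e\in E$ sends one direction of $Y$ at $o$ to the other. Applying $(*)$ to $\gen A$ and $e\gen Ae^{-1}$ gives a flip of $\Lambda$ in $E$, which is a contradiction. So Lemma \ref{domain} gives $G=E*_C(C\times\Z)$.
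\end{proof}

\begin{prop}\label{overlap}
Suppose that $G$ is non-elementary and $B\sigma\cap\sigma'\ne\varnothing$. If $\chk=p$, then $G$ is not discrete. If $\chk=0$, then $G$ is discrete if and only if condition $(i)$ of Theorem \ref{B} holds. In that case $G$ is $S_4*_{D_3}D_l$ with $p=3$, or $A_5*_{D_p}D_l$ with $p\in\{3,5\}$, or $A_5*_{A_4}S_4$ or $A_5*_{A_4}A_5$ with $p=2$.
\end{prop}
\begin{proof}
If $\sigma=\sigma'=\{o\}$, then $B$ fixes $o$ and $G$ is elementary. So one of $(\alpha)$--$(\gamma)$ holds. Condition $(i)$ is clearly necessary for discreteness, and we assume it in $(\alpha)$ and $(\beta)$.

\underline{Case $(\gamma)$}: Here $E$ contains a unipotent element fixing an end of $\Lambda$. In case $(3)$ we may assume that $t$ is not a flip. In case $(4)$, a flip $t$ would have its centre in $\sigma=\Fix(E)$, so $G$ would fix a point. The same would be true if $t$ were a rotation. Hence $t$ is a translation, and shares a fixed point in $\PP$ with a unipotent element of $G$. So $G$ is not discrete.

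\underline{Case $(\alpha)$}: Let $R$ be the subgroup of order $p$ in $E$, and put $R'=BRB^{-1}$. By the proof of Lemma \ref{tamelist}, $R$ fixes $\sigma$ and $\sigma'$ pointwise. A point of $B\sigma\cap\sigma'$ is therefore fixed by $X=\gen{R,R',A'}$, and $X$ is finite by $(i)$. The involution $A'$ inverts both $R$ and $R'$. Also $R\ne R'$, since otherwise $G$ preserves the axis of $R$. Thus $X$ is $S_4$ or $A_5$, and the normaliser of $R$ in $X$ is $\gen{R,A'}\cong D_p$.

Choose $h\in X$ with $hR'h^{-1}=R$. All involutions of $D_p$ are conjugate, so we may assume that $h$ commutes with $A'$. Then $b=hB$ preserves the axis of $R$, and so normalises $\gen{AA'}$. It also conjugates $A$ to $A'$. Hence $b$ normalises $E$, and $N=\gen{E,b}$ is $D_m$ or $D_{2m}$. By both parts of Lemma \ref{wild}, $G=\gen{N,X}=N*_{D_p}X$ and this group is discrete.

\underline{Case $(\beta)$}: Every point of $\sigma$ is fixed by a subgroup $H\cong A_4$ of $E$ which contains $A$. Conjugating by $g^{-1}$, we see that $(i)$ holds with $t$ in place of $B$.

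Suppose that $E=A_4$. A point of $\sigma\cap t\sigma$ is fixed by $I=\gen{E,tEt^{-1}}$, so $I$ is finite. As $G$ is infinite, $t$ does not normalise $E$. Hence $I\cong A_5$. The two subgroups $A_4$ of $I$ which contain $A$ are interchanged by some $s\in I$. So $st$ normalises $E$, and $X=\gen{E,st}$ is finite.

Suppose instead that $E=A_5$, and put $I=E$. Take $t$ to be a flip. Its centre lies in $\sigma$, so it is fixed by some $H$ as above. Then $\gen{H,tHt}$ is finite by $(i)$, and hence so is $X=\gen{H,t}$.

In both cases $G=\gen{I,X}$, where $I\cap X$ contains a group $H\cong A_4$. Since $G$ is non-elementary, $X$ is $S_4$ or $A_5$, and the unique fixed points of $I$ and $X$ are distinct. The group $H$ fixes the segment joining them. By Lemma \ref{segment}, it is the full stabiliser in $I$ and in $X$ of the directions along this segment. Lemma \ref{domain} shows that $G=I*_HX$ and that $G$ is discrete.
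\end{proof}

\section{Linked pairs of order divisible by $p$}\label{sec:wild}

We now suppose that $p\mid n$, and begin with positive characteristic.

\begin{prop}\label{charp}
Suppose that $\chk=p$ and that $G$ fixes no point of $T$. Then $G$ is discrete, and is one of the groups in the last three items of Theorem \ref{A}$(d)$.
\end{prop}
\begin{proof}
Conjugate so that $A=\xi+1$ and $A'=\xi/(\alpha\xi+1)$. Since $AA'$ has finite order, $\alpha\in\overline\F_p$, and so $E$ fixes $o=\Delta(0,0)$. If $p=2$, then $E=D_m$ with $m\ge3$ odd. If $p$ is odd, put $\F_q=\F_p(\alpha)$. By Dickson's lemma \cite[Chapter 2, Theorem 8.4]{Go}, either $E=\PSL(q)$, or $q=9$ and $E\cong A_5$.

After a further conjugation by some $\xi+a$ with $a\in\overline\F_p$ in the last case, we have
\[E_\infty=\{\zeta\xi+a:\zeta\in C,\ a\in P\},\]
where $(P,C)$ is $(\F_2,1)$, $(\F_q,(\F_q^\times)^2)$ or $(\F_3,\{\pm1\})$ respectively. By Sylow's theorem there is $g\in E$ such that $t=g^{-1}B$ fixes $\infty$. Write $t=\lambda\xi+\mu$. Then $\xi+\lambda=g^{-1}A'g$ lies in $E$, so $\lambda\in P^\times$. As $G=\gen{E,t}$ does not fix $o$, we have $v(\mu)<0$.

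Suppose that $C=1$, so that $p=2$ or $q=3$. The group $N=\gen{A,t}$ is $C_p\times C_p$ if $\lambda=1$, and $D_3$ otherwise, and $N_o=\gen A$. By Lemma \ref{wild}, $G=E*_{C_p}N$ and $G$ is discrete.

Suppose that $C\ne1$. The commutator of $\zeta\xi$ and $t$ is $\xi+(\zeta-1)\mu$, and $C$ generates $P$ additively. So $G$ contains $\xi+a\mu$ for all $a\in P$, and hence contains $\lambda\xi$. Put $X=\gen{E,\lambda\xi}$, which is $E$ if $\lambda\in C$ and $\PGL(q)$ otherwise. Put
\[N=\{\zeta\xi+a+b\mu:\zeta\in\gen{C,\lambda},\ a,b\in P\}.\]
Then $G=\gen{X,N}$ and $N_o=X_\infty$. By Lemma \ref{wild}, $G=X*_{X_\infty}N$ and $G$ is discrete.

It remains to exclude $X=\PSL(9)$. In that case $\lambda\in C$, so $A$ and $A'$ are conjugate in $E\cong A_6$. Up to an automorphism they are then two $3$-cycles, which cannot generate $A_6$.
\end{proof}

For the rest of this section let $\chk=0$, and assume that $E$ is not $D_m$ with $m$ even. By Proposition \ref{finite}, either $(p,E)$ is $(3,A_4)$, $(3,A_5)$ or $(5,A_5)$, or $p=2$ and $E=D_m$ with $m\ge3$ odd. In each case $\gen{A_0}$ and $\gen{A_0'}$ are conjugate in $E$, and Lemma \ref{wild} applies to $E$. So $o$, $t$ and $N$ can be defined as in Theorem \ref{B}$(iv)$. The group $N$ preserves $\Lambda$, and $G=\gen{E,N}$. Condition $(iv)$ is clearly necessary for discreteness.

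\begin{prop}\label{odd}
Suppose that $p$ is odd and that condition $(iv)$ holds. Then $G$ is discrete, and is one of the groups in Theorem \ref{A}$(b)$.
\end{prop}
\begin{proof}
If $E=A_5$, then $E_\Lambda=D_p$. So $N$ is $D_l$ or $D_l*_{C_l}D_l$, and $N_o=E_\Lambda$ by Lemma \ref{wild}$(2)$. Lemma \ref{wild}$(1)$ gives $G=A_5*_{D_p}N$.

If $E=A_4$, then $N=\gen{A,t}$ is $C_l$, $D_l$ or $C_l\times\Z$. If $N_o=C_3$, then $G=A_4*_{C_3}N$ by Lemma \ref{wild}. Otherwise $N_o=D_3$ and $N=D_l$. The finite group $X=\gen{E,N_o}$ is then $S_4$ or $A_5$, and $X_\Lambda=N_o$. So $G=X*_{D_3}D_l$ by the same lemma.
\end{proof}

\section{Residue characteristic two}\label{sec:two}

In this section $\chk=0$, $p=2$ and $n$ is even. The fixed sets of two involutions can now overlap in a non-degenerate subtree of $T$, so Lemma \ref{wild} no longer suffices. We first construct the groups which replace it.

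Let $z$ be an involution in a Klein four-group $V$, and let $l$ be even. We write $C_l(z)$ for the cyclic group of rotations of order $l$ about the axis of $z$, and $D_l(z,V)$ for the dihedral group $\gen{C_l(z),V}$. We use the following elementary facts without further comment.
\begin{itemize}
\item The group $C_4(z)$ lies in $S(V)$ and interchanges the other two involutions of $V$. If $z_1$ is one of these, then $S(V)=\gen{V,C_4(z),C_4(z_1)}=\gen{S'(V),C_4(z)}$.
\item The Klein four-subgroups of $D_l$ form one class under $C_l$ if $l\equiv2\bmod4$, and two conjugacy classes if $4\mid l$. In the second case, the two classes fuse in $D_{l'}\ge D_l$ if and only if $l'/l$ is even.
\end{itemize}

Let $y(z,V)$ be the point fixed by $V$ on the axis of $z$. Take $V=\{\pm\xi^{\pm1}\}$ and $z=-\xi$. The three axes have ends $\{0,\infty\}$, $\{\pm1\}$ and $\{\pm i\}$, where $i^2=-1$. So the three points of this kind are $y(z,V)=\Delta(0,0)$, $\Delta(1,1)$ and $\Delta(i,1)$. They are the endpoints of a tripod with centre $o(V)=\Delta(1,\frac12)$. Hence $S(V)$ fixes $o(V)$ and permutes the three directions of the tripod transitively. The stabiliser of the direction towards $y(z,V)$ is $D_4(z,V)$. For $0<s\le1$, the stabiliser of $\Delta(1,s)$ in $D_l(z,V)$ is
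\begin{equation}\label{stab}
\{\zeta\xi^{\pm1}:\zeta^l=1,\ v(\zeta-1)\ge s\}.
\end{equation}
This group is $V$ if $l\equiv2\bmod4$ or $s>\frac12$. It is $D_4(z,V)$ if $4\mid l$ and $\frac14<s\le\frac12$.

Now let $V\le I\cong A_5$, so that $S'(V)\le I$. Let $c(I)$ be the unique fixed point of $I$. The group $V$ fixes three directions at $o(V)$, and hence all of them. If $I$ fixed $o(V)$, then by simplicity it would fix all these directions too, contrary to Lemma \ref{segment}. So $c(I)\ne o(V)$. The group $S'(V)$ fixes $[o(V),c(I)]$, and by Lemma \ref{segment} it is the stabiliser in $S(V)$ and in $I$ of the directions along this segment. In particular, the segment leaves $o(V)$ in a direction outside the tripod.

\begin{lem}\label{blocks}
The following groups are discrete and split as stated.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item If $V=\{1,z_1,z_2,z_3\}$ and each $l_i\equiv2\bmod4$, then the three groups $D_{l_i}(z_i,V)$ generate their amalgam over $V$.
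\item If $l\equiv2\bmod4$ and $X\ge V$ is $A_4$ or $A_5$, then $\gen{X,D_l(z,V)}=X*_VD_l$.
\item Let $4\mid k$, and let $V_1$ and $V_2$ be non-conjugate Klein four-subgroups of $D=D_k(w,V_1)$. For $i=1,2$, let $L_i$ be one of the following:
\begin{itemize}
\item $D_l(z,V_i)$, where $l\equiv2\bmod4$ and $z\in V_i\setminus\gen w$;
\item $S(V_i)$;
\item $\gen{S(V_i),I}$, where $V_i\le I\cong A_5$.
\end{itemize}
Then $\gen{D,L_1,L_2}=[L_1,k,L_2]$, and in the third case $L_i=A_5*_{A_4}S_4$.
\end{enumerate}
\end{lem}
\begin{proof}
We apply Lemma \ref{domain}. Unless we say otherwise, its conditions follow from \eqref{stab} and the stabilisers of directions found above.

For (I), let $Y$ be the tripod. Place $D_{l_i}(z_i,V)$ at $y(z_i,V)$, and $V$ at all other points.

For (II), take the segment $[y(z,V),o(V)]$, with $D_l(z,V)$ and $S'(V)$ at its ends and $V$ in between. If $X=A_5$, add $[o(V),c(X)]$, with $X$ at $c(X)$ and $S'(V)$ elsewhere.

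For (III), let $2^j$ be the largest power of $2$ dividing $k$, and let $\omega$ be a primitive $2^j$-th root of unity. Conjugating $L_2$ by an element of $D$, we may assume that $w=-\xi$, $V_1=\{\pm\xi^{\pm1}\}$ and $V_2=\{\pm\xi,\pm\omega/\xi\}$. Put $y=\Delta(0,0)$. The segments from $y$ to $o(V_1)=\Delta(1,\frac12)$ and to $o(V_2)=\Delta(\sqrt\omega,\frac12)$ separate at $f=\Delta(1,2^{-j})$. Begin with their union, and place $D_x$ at each point $x$. By \eqref{stab}, $D_f$ fixes $y$ and $\Delta(1,2^{1-j})$, so it fixes two of the three directions at $f$. Hence these directions lie in different orbits.

Now treat each $L_i$. In the first case add $[o(V_i),y(z,V_i)]$, with $L_i$ at the far end and $V_i$ in the interior. In the other two cases replace the group $D_4(w,V_i)$ at $o(V_i)$ by $S(V_i)$. In the third case also add $[o(V_i),c(I)]$, with $I$ at the far end and $S'(V_i)$ in the interior. The conditions of Lemma \ref{domain} hold, and collapsing the tree of groups gives the stated splitting.
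\end{proof}

\begin{remark}\label{extend}
In these trees, each dihedral group $D_l(z,V)$ named in the lemma, including $D$, sits at the endpoint $y(z,V)$ of $Y$. The edge of $Y$ at that point leaves the axis of $z$. So the conditions of Lemma \ref{domain} still hold if we add a segment $[y(z,V),u]$ of this axis carrying the group $C_l(z)$. We may also place $\gen{C_l(z),t}$ at $u$, where $t$ is a flip of the axis with centre $u$.
\end{remark}

We call a group \emph{octahedral of level $k$} if it is generated by $D_k(w,V)$, $S(V)$ and $S(V')$, where $4\mid k$ and $V'$ is a Klein four-subgroup of $D_k(w,V)$. By (III) such a group is discrete. It is $[S_4,k,D_2]$ if $V$ and $V'$ are conjugate in $D_k(w,V)$, and $[S_4,k,S_4]$ otherwise.

We return to the linked pair. Put $z=A_0$ and $z'=A_0'$, so that $E=\gen{z,z'}=D_m$ with $m\ge2$.

\begin{prop}\label{modd}
Suppose that $m$ is odd and that condition $(iv)$ holds. Then $G$ is discrete, and is one of the groups in Theorem \ref{A}$(c)$.
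\end{prop}
\begin{proof}
The group $N=\gen{A,t}$ is $C_l$, $D_l$ or $C_l\times\Z$. If $N_o=\gen z$, then $G=D_m*_{C_2}N$ by Lemma \ref{wild}. Otherwise $V=N_o$ is a Klein four-group, $t$ is a flip and $N=D_n(z,V)$. Then $G=\gen{C_n(z),X}$, where $X=\gen{E,V}$ is finite. The group $X$ is dihedral, $A_5$ or $S_4$.

If $X$ is dihedral, then $V$ contains its central involution $w\ne z$, and $X=D_{2m}(w,V)$. By (I) or (III), $G=[D_{2m},n,D_2]$.

Let $X=A_5$. If $n\equiv2\bmod4$, then $G=A_5*_VD_n$ by (II). If $4\mid n$, then $G$ contains $S(V)$, and $G=[A_5*_{A_4}S_4,n,D_2]$ by (III).

Let $X=S(V_0)$. Since $z$ lies in a subgroup $D_3$ of $X$, it is not in $V_0$. So $V\cap V_0=\gen w$ for some $w\ne z$, and $V$ and $V_0$ are the two Klein four-subgroups of $D_4(w,V)\le X$. If $n\equiv2\bmod4$, then $G=[S_4,4,D_n]$ by (III). If $4\mid n$, then $G$ contains $S(V)$, in which $z$ is conjugate to $w$. Hence $G=\gen{D_n(w,V),S(V),S(V_0)}$ is octahedral of level $n$.
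\end{proof}

From now on $m$ is even. Put $w=(zz')^{m/2}$, $V=\gen{z,w}$ and $V'=\gen{z',w}$, so that $E=D_m(w,V)$. Let $n'$ be the order of $A'$, and put $M=\gen{A,A'}$.

\begin{prop}\label{M}
The group $M$ is discrete, and is one of the groups in the third item of Theorem \ref{A}$(c)$. If $n\equiv n'\equiv2\bmod4$, then $M=[D_n,m,D_{n'}]$. If $4\mid n$ and $4\mid n'$, then $M=\gen{D_k(w,V),S(V),S(V')}$ is octahedral of level $k=\lcm(n,n',m)$.
\end{prop}
\begin{proof}
By symmetry we may assume that $4\mid n$ whenever $4\mid n'$.

Suppose that $m\equiv2\bmod4$. Then $z'$ is conjugate to $zw$ under $C_m(w)$, so
\[M=\gen{V,C_n(z),C_{n'}(zw),C_m(w)}.\]
If $4\nmid n$, apply (I). If $4\mid n$ and $4\nmid n'$, then $C_4(z)$ interchanges $w$ and $zw$. So $M=\gen{D_n(z,V),D_l(w,V)}$ with $l=\lcm(m,n')$, and $M=[D_l,n,D_2]$ by (III). If $4$ divides both $n$ and $n'$, then $M$ contains $S(V)$ and its conjugate $S(V')$. The three involutions of $V$ are then conjugate in $M$, which gives the last assertion.

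Suppose that $4\mid m$, so that $V$ and $V'$ are not conjugate in $E$. If $4\nmid n$, apply (III). If $4\mid n$, then $M$ contains $S(V)$, and $\gen{S(V),C_n(z)}=\gen{S(V),C_n(w)}$. The same holds for $V'$ if $4\mid n'$, which gives the last assertion. In the remaining case,
\[M=\gen{D_l(w,V),S(V),D_{n'}(z',V')},\qquad l=\lcm(m,n).\]
If $l/m$ is odd, then $M=[S_4,l,D_{n'}]$ by (III). If $l/m$ is even, then $V'$ is conjugate to $V$ in $D_l(w,V)$. So $z'$ is conjugate to $w$ in $\gen{D_l(w,V),S(V)}$, and $M$ is octahedral of level $\lcm(l,n')$.
\end{proof}

For a pair of the second kind we have $G=M$. It remains to treat the first kind.

\begin{prop}\label{meven}
Suppose that $A'=BAB^{-1}$. Then $G$ is discrete if and only if $\tau=wB^{-1}wB$ is hyperbolic or of finite order. In that case $G$ is one of the groups in Theorem \ref{A}$(c)$.
\end{prop}
\begin{proof}
The condition is clearly necessary. Put $y=y(z,V)$ and $y'=y(z',V')$. The elements $w$ and $B^{-1}wB$ are flips of $\Lambda$, with centres $y$ and $B^{-1}y'$. So $\tau$ is a translation if $By\ne y'$, and a rotation about $\Lambda$ otherwise.

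If $\tau$ has finite order, replace $A$ by a generator of $\gen{A,\tau}$. This does not change $G$, $z$, $z'$ or $E$. Thus we may assume that either $By\ne y'$, or $\tau\in\gen A$. In the latter case
\begin{equation}\label{conj}
BD_n(z,V)B^{-1}=D_n(z',V').
\end{equation}

\underline{Case 1}: $4\mid n$. Here $M$ is octahedral of level $k$, as in Proposition \ref{M}. Choose $a\in S(V)$ and $a'\in S(V')$ which conjugate $z$ and $z'$ respectively to $w$. Then $t=a'Ba^{-1}$ preserves the axis of $w$, and $G=\gen{M,t}$. Moreover $ay=a'y'=y(w,V)$.

If $By\ne y'$, then $t$ moves $y(w,V)$. So $t$ or $zt$ is a flip of the axis of $w$ with a different centre. By Remark \ref{extend}, $G=M*_{C_k}D_k$ and $G$ is discrete.

If \eqref{conj} holds, then $t$ conjugates $D_n(w,V)$ to $D_n(w,V')$. Both groups lie in $D_k(w,V)$, and $t$ normalises $C_k(w)$. Hence $t$ normalises $D_k(w,V)$, and $G$ is octahedral of level $k$ or $2k$.

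\underline{Case 2}: $n\equiv2\bmod4$ and $By\ne y'$. Replace $B$ by $hB$ for a suitable $h\in E$, so that the tree $Y$ for $M=[D_n,m,D_n]$ from Lemma \ref{blocks} has endpoints $y$ and $y'$. Choose $u\in\Lambda$ strictly between $y$ and $B^{-1}y'$. By Remark \ref{extend}, we may add to $Y$ the segments $[y,u]$ and $[y',Bu]$, carrying $\gen A$ and $\gen{A'}$. The element $B$ sends the direction from $u$ to $y$ to a direction pointing away from $y'$. By Lemma \ref{domain}, $G$ is discrete and $G=\gen{M,B\mid BAB^{-1}=A'}$.

\underline{Case 3}: $n\equiv2\bmod4$ and \eqref{conj} holds. The Klein four-subgroups of $D_n(z,V)$ are conjugate under $\gen A$. Replacing $B$ by some $BA^i$, we may therefore assume that $BVB^{-1}=V'$. Then $BwB^{-1}$ is $w$ or $z'w$.

Suppose that $BwB^{-1}=w$. Then $B$ preserves the axis of $w$ and normalises $E$. Also $B\notin E$, since $z$ and $z'$ are not conjugate in $E$. So $\gen{E,B}=D_{2m}(w,V)$, and $G=[D_n,2m,D_2]$ by (III).

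Suppose that $BwB^{-1}=z'w$ and $m\equiv2\bmod4$. Choose $h\in C_m(w)$ with $hz'h^{-1}=zw$. Conjugation by $hB$ sends $w$ to $z$ and $z$ to $zw$, so $\gen{V,hB}=S'(V)$. Hence $G=\gen{S'(V),D_l(z,V)}$ with $l=\lcm(n,m)$, and $G=A_4*_VD_l$ by (II).

Finally, suppose that $BwB^{-1}=z'w$ and $4\mid m$. Now $z'w$ is conjugate to $z'$ in $E$, so $w$ is conjugate to $z$ in $G$. As $G$ contains $C_4(w)$, it contains $C_4(z)$. Replace $A$ by a generator of $\gen{A,C_4(z)}$. Then \eqref{conj} still holds, and Case 1 applies.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{B}]
Proposition \ref{reduce} gives the pair $(A,B)$. In case $(1)$ some point stabiliser is infinite. Case $(2)$ is covered by \cite{C}, and cases $(3)$ and $(4)$ by Lemma \ref{free}.

In case $(5)$, it is necessary that $E$ be finite, and we assume this. Condition $(ii)$ says exactly that $B\sigma\cap\sigma'=\varnothing$, and condition $(i)$ holds in every discrete group. So the criteria $(i)$ and $(ii)$ follow from Propositions \ref{apart} and \ref{overlap}. Criterion $(iii)$ is Proposition \ref{charp}. Criterion $(iv)$ follows from Propositions \ref{odd} and \ref{modd}, and criterion $(v)$ from Propositions \ref{M} and \ref{meven}.
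\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Elementary groups are covered by Lemma \ref{elem}, so we may apply Theorem \ref{B}. Cases $(2)$--$(4)$ give the free group and the free products in $(a)$ and $(d)$.

Suppose that the pair is linked and $p\nmid n$. If $B\sigma\cap\sigma'=\varnothing$, combine Lemma \ref{tamelist} with Proposition \ref{apart}. Cases $(1)$ and $(2)$ of the lemma give the last two items of $(a)$, and the group $A_5*_{C_5}D_5$ in $(d)$. Here we use that $D_m*_{C_2}(C_2\times\Z)\cong\gen{D_m,t\mid tzt^{-1}=z'}$ for odd $m$. Case $(4)$ gives the second item of $(d)$. In case $(3)$ we must have $n\mid q+1$, so $C$ is a maximal non-split cyclic subgroup of $E$, and we obtain the third item of $(d)$. If $B\sigma\cap\sigma'\ne\varnothing$, then Proposition \ref{overlap} gives a group in $(b)$ or $(c)$; note that $A_5*_{A_4}S_4=[A_5*_{A_4}S_4,4,D_2]$.

If $p\mid n$, then the result follows from Propositions \ref{charp}, \ref{odd} and \ref{modd}--\ref{meven}. The converse is proved in the next section.
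\end{proof}

\section{Examples for Theorem \ref{A}}\label{sec:ex}

It suffices to construct each group in $\PGL(\overline K)$, since it then lies in $\PSL(F)$ for a finite extension $F$ of $K$.

\underline{Free products and abelian groups}: The groups $\Z$ and $C_n\times\Z$ are generated by a translation and a rotation with a common axis. Two hyperbolic elements with disjoint axes generate a free group. If $A$ has finite order and $B$ is hyperbolic with axis disjoint from $U(A)$, then Lemma \ref{free} gives $C_n*\Z$. For $C_n*C_m$, take $A$ and $B$ of these orders and a hyperbolic element $h$ which shares no fixed point in $\PP$ with either. Then $U(A)$ and $U(h^jBh^{-j})$ are disjoint for large $j$, and Lemma \ref{free} applies.

\underline{Generators of order prime to $p$}: Take a group $E=\gen{A,A'}$ from Lemma \ref{tamelist}, with $n\mid q+1$ in case $(3)$. Then $\sigma$ is bounded or is a ray. So we can choose $B$ with $BAB^{-1}=A'$ and $B\sigma\cap\sigma'=\varnothing$. When $g$ exists, we may take $t$ to be a flip with a distant centre or, if $\sigma$ is bounded, a long translation. Proposition \ref{apart} then identifies $G$.

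For this we need $\PGL(q)$ and $\PSL(q)$, with $q$ as in case $(3)$, to be generated by two conjugates of the maximal non-split cyclic subgroup $C$. If $|C|\ge6$, then any two distinct conjugates will do, because no proper subgroup in Dickson's list contains two of them. The remaining groups are $S_4$, $A_5$, $\PSL(7)$ and $A_6$. The claim is clear for the first two. Each of the last two is a simple group generated by an involution $s$ and $C$, and hence by $C$ and $sCs$.

This gives the second and third items of $(d)$, the group $A_5*_{C_5}D_5$ in $(d)$, and the rest of $(a)$ except when $\chk=0$ and $p$ divides the order of the edge group. Those exceptions are special cases of the groups in $(b)$ and $(c)$, which we construct next.

\underline{Case $(b)$ and the first item of $(c)$}: Let $E$ be $A_4$, $A_5$ or $D_j$, generated by an element $A_0$ of order $p$ and a conjugate $gA_0g^{-1}$ with $g\in E$. Let $A$ be a rotation of order $l$ about the axis $\Lambda$ of $A_0$. Let $t$ preserve $\Lambda$, and put $B=gt$. Then $\gen{A,B}=\gen{E,A,t}$. Take $t$ to be the identity, a translation, or a flip whose centre is not the projection of $o$ to $\Lambda$. For $E=A_4$ we may also take a flip in the normaliser $S_4$ of $E$. By the proofs of Propositions \ref{odd} and \ref{modd}, these choices give all the required groups.

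\underline{The rest of case $(c)$}: Let $z$ and $z'$ generate $D_m$, with $m$ even, and consider rotations about their axes. By Proposition \ref{M}, rotations of orders $n$ and $n'$ generate $[D_n,m,D_{n'}]$. When $m=k$, the orders $(4,n)$ and $(4,4)$ give $[S_4,k,D_n]$ and $[S_4,k,S_4]$.

Next let $A$ be a rotation about the axis of $z$, and choose $B$ with $BzB^{-1}=z'$ and $By\ne y'$. If $A$ has order $n\equiv2\bmod4$, we obtain the HNN extensions. If $A$ has order $k$ and $m=2$, or $A$ has order $4$ and $m=k$, we obtain the two amalgams over $C_k$.

Now let $X\ni z$ be $A_4$ or $A_5$. Choose $B\in X$ with $\gen{z,B}=X$, and let $A$ generate $C_n(z)$ or $C_k(z)$. By Lemma \ref{blocks}, we obtain $X*_{D_2}D_n$ and $[A_5*_{A_4}S_4,k,D_2]$.

Finally, let $V\le I\cong A_5$, and put $I'=sIs^{-1}$ with $s\in S(V)\setminus S'(V)$. Then $c(I')\ne c(I)$, because $s$ moves the direction from $o(V)$ to $c(I)$. So $\gen{I,I'}=A_5*_{A_4}A_5$, as at the end of the proof of Proposition \ref{overlap}. Choose $A\in S'(V)$ of order $3$, an element $g\in I$ with $\gen{A,gAg^{-1}}=I$, and an involution $t\in I'$ inverting $A$. Then $\gen{A,gt}=\gen{I,I'}$.

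\underline{The rest of case $(d)$}: Let $v(\mu)<0$ and $\lambda\in\overline\F_p^\times$, and put
\[A=\xi+1,\qquad B=\frac{-1}{\lambda\xi+\mu}.\]
Then $B$ is hyperbolic and $A'=\xi/(1-\lambda\xi)$, so Proposition \ref{charp} applies. If $p=2$, take $\lambda=\zeta+\zeta^{-1}$ with $\zeta$ of odd order $m\geq3$; this gives $D_m*_{C_2}D_2$.

Let $p$ be odd. Whenever $E=\PSL(q)$, we may take $g=-1/\xi$ and $t=\lambda\xi+\mu$ in the proof of that proposition. For $q\ne9$, let $\lambda$ be a generator of $\F_q^\times$ or the square of one. The square gives the group with $X=\PSL(q)$. The generator gives the group with $X=\PGL(q)$ if $q>3$, and $A_4*_{C_3}D_3$ if $q=3$.

For $q=9$, let $i^2=-1$. If $\lambda=1+i$, which is not a square, then $AA'^{-1}$ has order $4$. So $E=\PSL(9)$ and $X=\PGL(9)$. If $\lambda=i$, then $A$ and $A'$ are conjugate in $\PSL(9)$. So $E\cong A_5$, and $G=A_5*_{D_3}(\F_3^2\rtimes C_2)$. This completes the proof of Theorem \ref{A}.

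\section{An algorithm for discreteness}\label{sec:alg}

We assume that field operations, equality tests and valuations can be computed exactly in finite extensions of the field generated by the matrix entries. We have not implemented the algorithm.

\begin{alg}\label{algo}
\underline{Input}: Two elements $A,B\in\PGL(K)$.

\underline{Output}: {\tt true} if $G=\gen{A,B}$ is discrete, and {\tt false} otherwise.
\begin{enumerate}[label=$(\arabic*)$]
\item If $A$, $B$ and $AB$ are elliptic, decide whether $G$ is finite and return the answer.
\item If $G$ fixes exactly one point of $\PP$, return {\tt false}. If $G$ preserves and interchanges two points of $\PP$, return {\tt true}.
\item If $G$ fixes two points of $\PP$, apply Nielsen moves until $A$ is elliptic. Return {\tt true} exactly when $A$ has finite order.
\item Transform $(A,B)$ as in Proposition \ref{reduce}, and return the answer given by Theorem \ref{B}.
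\end{enumerate}
\end{alg}

\begin{prop}
Every step of Algorithm \ref{algo} is effective, and the output is correct.
\end{prop}
\begin{proof}
Correctness follows from the proof of Lemma \ref{elem} and from Theorem \ref{B}. The translation length of an element is $\max\{0,-v(\mathrm{tr}^2/\det)\}$. By Serre's lemma we can therefore decide whether finitely many elements have a common fixed point, and in particular whether $U(A)$ meets $U(A')$. The orders of torsion elements in $\PGL(K)$ are bounded in terms of $K$. By Proposition \ref{finite}, the order of a finite subgroup is then bounded in terms of $K$ and the number of generators. So finiteness can be decided by listing elements.

It remains to test conditions $(i)$, $(ii)$ and $(iv)$. For $(i)$, run through the subgroups $H\le E$ and $H'\le BEB^{-1}$, and check that $\gen{H,H'}$ is finite whenever it fixes a point. For $(ii)$, run through the pairs $(e,e')$ and check whether $\gen{A',e,e'}$ fixes a point. For $(iv)$, arrange that $t$ is not a flip if $E$ contains a flip of $\Lambda$. Then $N$ is discrete exactly when $t$ is hyperbolic or of finite order. By Lemma \ref{wild}$(2)$, $N_o$ can be larger than $E_\Lambda$ only when $t$ is a flip. In that case $N$ is finite, and $N_o$ consists of those $f\in N$ for which $\gen{E,f}$ fixes a point.
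\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} H. Bass, Covering theory for graphs of groups, {\it J. Pure Appl. Algebra} {\bf 89} (1993), 3--47.

\bibitem{Be} A. Beauville, Finite subgroups of $\mathrm{PGL}_2(K)$, in: {\it Vector bundles and complex geometry}, Contemp. Math. {\bf 522}, Amer. Math. Soc. (2010), 23--29.

\bibitem{C} M. J. Conder, Discrete and free two-generated subgroups of $\mathrm{SL}_2$ over non-archimedean local fields, {\it J. Algebra} {\bf 553} (2020), 248--267.

\bibitem{CS} M. J. Conder and J. Schillewaert, Discrete two-generator subgroups of $\mathrm{PSL}_2$ over non-archimedean local fields, arXiv:2208.12404 (2022, and later revisions).

\bibitem{CKK} G. Cornelissen, F. Kato and A. Kontogeorgis, Discontinuous groups in positive characteristic and automorphisms of Mumford curves, {\it Math. Ann.} {\bf 320} (2001), 55--85.

\bibitem{Di} L. E. Dickson, {\it Linear Groups: With an Exposition of the Galois Field Theory}, Teubner (1901).

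\bibitem{Du} Y. Du, Two-generator discrete and faithful subgroups of tree automorphisms, arXiv:2606.06824 (2026).

\bibitem{Fa} X. Faber, Finite $p$-irregular subgroups of $\mathrm{PGL}_2(k)$, {\it La Matematica} {\bf 2} (2023), 479--522.

\bibitem{G} J. Gilman, Two-generator discrete subgroups of $\mathrm{PSL}_2(\mathbb{R})$, {\it Mem. Amer. Math. Soc.} {\bf 117}:561 (1995).

\bibitem{Go} D. Gorenstein, {\it Finite Groups}, Harper and Row (1968).

\bibitem{H} F. Herrlich, Endlich erzeugbare $p$-adische diskontinuierliche Gruppen, {\it Arch. Math.} {\bf 35} (1980), 505--515.

\bibitem{KW} I. Kapovich and R. Weidmann, Two-generated groups acting on trees, {\it Arch. Math.} {\bf 73} (1999), 172--181.

\bibitem{K2} F. Kato, $p$-adic Schwarzian triangle groups of Mumford type, arXiv:math/9908174.

\bibitem{K3} F. Kato, Graph theoretic construction of discrete groups over $p$-adic fields, arXiv:math/0006080.

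\bibitem{K1} F. Kato, Non-Archimedean orbifolds covered by Mumford curves, {\it J. Algebraic Geom.} {\bf 14} (2005), 1--34.

\bibitem{KR} M. Kirschmer and M. G. R\"uther, The constructive membership problem for discrete two-generator subgroups of $\mathrm{SL}_2(\mathbb{R})$, {\it J. Algebra} {\bf 480} (2017), 519--548.

\bibitem{M} B. Maskit, {\it Kleinian Groups}, Springer-Verlag (1988).

\bibitem{VV} M. van der Put and H. H. Voskuil, Discontinuous subgroups of $\mathrm{PGL}_2(K)$, {\it J. Algebra} {\bf 271} (2004), 234--280.

\bibitem{R} G. Rosenberger, All generating pairs of all two-generator Fuchsian groups, {\it Arch. Math.} {\bf 46} (1986), 198--204.

\bibitem{S} J-P. Serre, {\it Trees}, Springer (1980).

\bibitem{VP} H. H. Voskuil and M. van der Put, Mumford curves and Mumford groups in positive characteristic, arXiv:1707.03644.

\end{thebibliography}
\end{document}
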